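\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{On the spectral asymmetry of Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, positive and negative eigenvalues, symmetry principle, inverse spectral problem, Lieb--Thirring inequalities, the Carleman operator}
\subjclass[2020]{47B35, 47B06, 47A40}

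\begin{abstract}
We compare the positive and negative eigenvalues $\lambda_n^+$ and $-\lambda_n^-$ of an arbitrary compact self-adjoint Hankel operator. For every $p>0$, the sum of $|(\lambda_n^+)^p-(\lambda_n^-)^p|$ is controlled by the dilation invariant $L^p$ norm of any symbol, with no smoothness assumed. We prove the converse, which solves the inverse spectral problem in these classes of symbols. For $p\le1$, we estimate the signed sum with the best possible constant. We also show that the absolutely continuous spectrum of a bounded self-adjoint Hankel operator is symmetric if the symbol is continuous at zero and at infinity.
\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
Let $H$ be a bounded self-adjoint Hankel operator
\[
(Hu)(t)=\int_0^\infty h(t+s)u(s)\,ds
\]
in the space $L^2(\R_+)$. By the Nehari theorem (see \cite{Pe}), in the sense of distributions
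\[
h(t)=\frac1{2\pi}\int_{-\infty}^\infty \vp(i\xi)e^{i\xi t}\,d\xi,\qquad t>0,
\]
where $\vp$ is bounded and $\vp(-i\xi)=\overline{\vp(i\xi)}$. We call every such function a \emph{symbol} of $H$. Two symbols differ by a bounded analytic function in the half-plane $\Re z<0$. For $p>0$, we set
\[
\|\vp\|_p^p=\int_0^\infty|\vp(i\xi)|^p\,\frac{d\xi}{\xi}.
\]

If $H$ is compact, let $\lambda_1^+\ge\lambda_2^+\ge\cdots$ be its positive eigenvalues, completed by zeros if necessary, and let $\lambda_n^-$ be those of $-H$. We put $n_\pm(\lambda)=\#\{n:\lambda_n^\pm>\lambda\}$ and study the \emph{spectral asymmetry}
\[
\nu(\lambda)=\nu(\lambda;H)=n_+(\lambda)-n_-(\lambda),\qquad\lambda>0 .
\]

Three kinds of results about it are known. If $H$ has finite rank, then $h(t)=\sum_mP_m(t)e^{-\alpha_mt}$ with polynomials $P_m$. D.~R.~Yafaev \cite{Y} computed $n_\pm(+0)$ in this case. By his formula, $\nu(+0)$ is the sum of the signs of the leading coefficients of those $P_m$ whose degree is even and whose exponent $\alpha_m$ is real. Complex exponents create no asymmetry.

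If nothing is assumed about the symbol, the answer is due to A.~V.~Megretskii, V.~V.~Peller and S.~R.~Treil \cite{MPT}. The multiplicities of $\lambda$ and $-\lambda$ differ by at most one, and the non-zero eigenvalues of a compact self-adjoint Hankel operator obey no other restriction.

Between these two extremes lies the \emph{symmetry principle} of A.~Pushnitski and Yafaev \cite{PY3}. If $\vp$ is infinitely smooth near $0$ and $\infty$, then, for every $p>0$, the functions $\eps^pn_+(\eps)$ and $\eps^pn_-(\eps)$ have the same upper and the same lower limits as $\eps\to0$.

Our goal is to find out how much asymmetry a symbol of a given size can produce. Estimates of $n_+$ and $n_-$ taken separately require smoothness: by Peller's theorem, $H$ belongs to the Schatten class $\mathbf S_p$ if and only if the analytic part of $\vp$ lies in the Besov class $B^{1/p}_{pp}$. It turns out that the difference $n_+-n_-$ requires none.

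\begin{theorem}\label{A}
Let $H$ be a compact self-adjoint Hankel operator, and let $\vp$ be any of its symbols. Then, for all $\eps>0$ and $q>0$,
\begin{equation}\label{eq:loc}
\frac1\eps\int_\eps^{2\eps}|\nu(\lambda)|\,d\lambda\le C_q\int_0^\infty\ln\Big(1+\frac{|\vp(i\xi)|^q}{\eps^q}\Big)\frac{d\xi}\xi .
\end{equation}
Moreover, for all $p>0$,
\begin{equation}\label{eq:p}
\sum_{n=1}^\infty\big|(\lambda_n^+)^p-(\lambda_n^-)^p\big|\le C_p\,\|\vp\|_p^p .
\end{equation}
\end{theorem}

Estimate \eqref{eq:p} can be reversed.

\begin{theorem}\label{B}
Let $p>0$, and let $\{\lambda_n^+\}$, $\{\lambda_n^-\}$ be non-increasing sequences tending to zero. They are the eigenvalue sequences of a compact self-adjoint Hankel operator having a symbol with $\|\vp\|_p<\infty$ if and only if

{\rm(i)} for every $s>0$, the numbers of occurrences of $s$ in the two sequences differ by at most one;

{\rm(ii)} $\Sigma_p:=\sum_n|(\lambda_n^+)^p-(\lambda_n^-)^p|<\infty$.

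\noindent In this case, for every $\delta>0$, the operator and its symbol can be chosen so that $\vp$ is continuous and $\|\vp\|_p^p\le C_p\Sigma_p+\delta$.
\end{theorem}

Thus the infimum of $\|\vp\|_p^p$ over all Hankel operators with given non-zero eigenvalues is comparable to $\Sigma_p$. Theorem~\ref{A} also shows that, if $\|\vp\|_p<\infty$, then $p$-summability of the negative eigenvalues alone forces $H\in\mathbf S_p$. Another consequence is a quantitative symmetry principle.

\begin{corollary}\label{cor}
Let $H$ be compact. If $|\vp(i\xi)|\le C\min(\xi,\xi^{-1})^\gamma$ for some $\gamma>0$ and all $\xi>0$, then
\begin{equation}\label{eq:log}
\frac1\eps\int_\eps^{2\eps}|n_+(\lambda)-n_-(\lambda)|\,d\lambda=O(\ln^2\eps),\qquad\eps\to0 .
\end{equation}
If only $\vp(i\xi)=o(|\ln\xi|^{-1/p})$ as $\xi\to0$ and as $\xi\to\infty$, then this mean is $o(\eps^{-p})$, and $\eps^pn_\pm(\eps)$ have the same upper and the same lower limits.
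\end{corollary}

One may always subtract $c_1+c_2(1-z)^{-1}$, $c_j\in\R$, from a symbol. So \eqref{eq:log} holds whenever $\vp$ is H\"older continuous at the two points $0$ and $\infty$, however slowly the eigenvalues decay. The order $\ln^2\eps$ is attained (see Section~7).

\medskip

{\bf 1.2.}
For signed sums, we obtain the best constants.

\begin{theorem}\label{C}
Let $H$ be a compact self-adjoint Hankel operator with a symbol $\vp$. If $\|\vp\|_1<\infty$, then
\begin{equation}\label{eq:atan}
\Big|\sum_{n=1}^\infty(\arctan\lambda_n^+-\arctan\lambda_n^-)\Big|\le\frac1{2\pi}\int_0^\infty\arsinh|\vp(i\xi)|\,\frac{d\xi}\xi .
\end{equation}
If $0<p\le1$ and $\|\vp\|_p<\infty$, then
\begin{equation}\label{eq:LT}
\Big|\sum_{n=1}^\infty\big((\lambda_n^+)^p-(\lambda_n^-)^p\big)\Big|\le c_p\|\vp\|_p^p,\qquad
c_p=\frac{\Gamma(p/2)}{2\pi^{3/2}\,\Gamma((p+1)/2)} .
\end{equation}
Neither constant can be improved, even for positive operators $H$. For $1<p<3$, inequality \eqref{eq:LT} is false.
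\end{theorem}

In J.~S.~Howland's analogy \cite{Ho} between Hankel and Schr\"odinger operators, \eqref{eq:LT} is a Lieb--Thirring inequality. The constant $c_p=(2\pi)^{-1}\int_{\R}\sech^p(\pi k)\,dk$ is semiclassical: it comes from the dispersion law of the Carleman operator, $h(t)=t^{-1}$, and it governs the Weyl asymptotics found in \cite{PY1}. We do not determine the best constants in \eqref{eq:p}, or in \eqref{eq:LT} for $p>1$.

It is shown in \cite{Y} that adding the Carleman operator does not change the number of negative eigenvalues of a finite rank Hankel operator. Estimate \eqref{eq:atan} is also insensitive to a strong background.

\begin{theorem}\label{D}
Let $H_0$ and $V$ be self-adjoint Hankel operators. Suppose that $H_0$ is bounded and that $V$ is trace class and has a symbol with $\|\vp\|_1<\infty$. Then
\[
\big|\Tr\big(\arctan(H_0+V)-\arctan H_0\big)\big|\le\frac1\pi\int_0^\infty\arsinh\frac{|\vp(i\xi)|}2\,\frac{d\xi}\xi .
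\]
\end{theorem}

\medskip

{\bf 1.3.}
The absolutely continuous spectrum is known explicitly for piecewise continuous symbols with some regularity at the jumps \cite{Ho0,PY2}. There it is symmetric unless $\vp$ jumps at $0$ or $\infty$. We show that this symmetry does not depend on the behavior of $\vp$ elsewhere.

\begin{theorem}\label{E}
Let $H$ be a bounded self-adjoint Hankel operator. Suppose that its symbol $\vp(i\xi)$ has limits as $\xi\to0$ and as $|\xi|\to\infty$, or else that $\|\vp\|_p<\infty$ for some $p>0$. Then the absolutely continuous parts of $H$ and $-H$ are unitarily equivalent.
\end{theorem}

\medskip

{\bf 1.4.}
The proof of Theorem~\ref{A} uses a path of self-adjoint Hankel operators $M_\alpha$, $\alpha>0$, which joins $H$ to $-H$ while $M_\alpha^2-H^2$ has rank at most one. The spectral flow along this path expresses $\nu(\lambda)$ as a sum of signs over the \emph{real} zeros of an explicit analytic function. This is a counterpart of the formula of \cite{Y} at an arbitrary level $\lambda$. We then count these zeros, on average over $\lambda$. The rank one identity, for a fixed shift, is a basic tool of P.~G\'erard and S.~Grellier \cite{GG}; here we let the shift vary.

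For Theorem~\ref{B}, we use the balanced realizations of R.~Ober \cite{Ob}, which also underlie \cite{MPT}. We group the eigenvalues in pairs of opposite signs and place different pairs at distant scales. For Theorem~\ref{C}, we interpret the left-hand side of \eqref{eq:atan} as the rotation angle of an analytic matrix function. This function solves a Riemann--Hilbert problem of the Zakharov--Shabat type (cf.~\cite{FT}).

\medskip

{\bf 1.5.}
The formula for $\nu(\lambda)$ is derived in Section~2. Theorems~\ref{A} and \ref{B} are proved in Sections~3 and 4, Theorems~\ref{C} and \ref{D} in Section~5, and Theorem~\ref{E} in Section~6. In Section~7 the results are restated for Hankel matrices.

We identify $u\in L^2(\R_+)$ with its Laplace transform $u(z)$, an element of the Hardy space in the half-plane $\Re z>0$, so that $\|u\|^2=(2\pi)^{-1}\int|u(i\xi)|^2d\xi$. Let $P$ be the orthogonal projection of $L^2(i\R)$ onto this space, and let $\tilde u(z)=u(-z)$. Then
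\[
Hu=P(\vp\tilde u).
\]
Scalar products are linear in the first argument, and $\ln_+=\max(\ln,0)$. The Poisson measure is denoted by $d\omega_\alpha(\xi)=\pi^{-1}\alpha(\alpha^2+\xi^2)^{-1}d\xi$. For even $f\ge0$, we have
\begin{equation}\label{eq:Poi}
\int_0^\infty\Big(\int_\R f\,d\omega_\alpha\Big)\frac{d\alpha}\alpha=\int_0^\infty f(\xi)\frac{d\xi}\xi .
\end{equation}

\section{A formula for the spectral asymmetry}

{\bf 2.1.}
For $\Re\alpha>0$, set
\[
e_\alpha(z)=\frac{\sqrt{2\alpha}}{z+\alpha},\qquad b_\alpha(z)=\frac{z-\alpha}{z+\alpha};
\]
then $\|e_\alpha\|^2=|\alpha|/\Re\alpha$. For $\alpha>0$, multiplication by $b_\alpha$ is an isometry $S_\alpha$ of the Hardy space, and
\begin{equation}\label{eq:S}
I-S_\alpha S_\alpha^*=(\cdot,e_\alpha)e_\alpha,\qquad HS_\alpha=S_\alpha^*H,\qquad 2\alpha\,\partial_\alpha e_\alpha=S_\alpha e_\alpha .
\end{equation}
The second identity holds because $\tilde b_\alpha=\bar b_\alpha$ on the imaginary axis.

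Let $H$ be compact. By \eqref{eq:S}, the operator $M_\alpha=HS_\alpha$ is self-adjoint and
\begin{equation}\label{eq:M}
M_\alpha^2=H^2-(\cdot,u_\alpha)u_\alpha,\qquad u_\alpha=He_\alpha,\qquad 2\alpha\,\partial_\alpha u_\alpha=M_\alpha e_\alpha .
\end{equation}
The operators $S_\alpha^*$ converge strongly to $I$ as $\alpha\to0$ and to $-I$ as $\alpha\to\infty$. Hence $M_\alpha=S_\alpha^*H$ converges in norm to $H$ and to $-H$, respectively.

The family $M_\alpha$ is real analytic. By Rellich's theorem \cite[Ch.~VII]{Ka}, its non-zero eigenvalues $\mu_n(\alpha)$ and orthonormal eigenvectors $g_n(\alpha)$ can locally be chosen analytic. Differentiating $\mu_n^2$ and using \eqref{eq:M}, we find that
\begin{equation}\label{eq:der}
2\alpha\mu_n'(\alpha)=-\Re\big((g_n,u_\alpha)(e_\alpha,g_n)\big).
\end{equation}

If $\lambda>0$ is not an eigenvalue of $|H|$, we put
\[
F(\alpha,\lambda)=\lambda^2\big((\lambda^2-H^2)^{-1}e_\alpha,e_{\bar\alpha}\big).
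\]
This function is analytic in the half-plane $\Re\alpha>0$.

\begin{theorem}\label{sign}
For all $\lambda>0$ outside a countable set, $F(\cdot,\lambda)$ has finitely many positive zeros, and
\begin{equation}\label{eq:sign}
\nu(\lambda)=\frac12\sum_{\alpha>0:\ F(\alpha,\lambda)=0}\sgn\big(H(H^2-\lambda^2)^{-1}e_\alpha,e_\alpha\big).
\end{equation}
\end{theorem}

\begin{proof}
We exclude the eigenvalues of $|H|$ and the critical values of the functions $|\mu_n|$. For $\alpha>0$, we have $F=1+(g,u_\alpha)$, where $g=(\lambda^2-H^2)^{-1}u_\alpha$. By \eqref{eq:M}, $\lambda^2$ is an eigenvalue of $M_\alpha^2$ if and only if $F(\alpha,\lambda)=0$. In this case it is simple, with the eigenvector $g$. Since $M_\alpha\to\pm H$, such $\alpha$ lie in a compact subset of $\R_+$, and by analyticity there are finitely many of them.

At each of these points exactly one branch $\mu(\alpha)$ crosses one of the levels $\pm\lambda$, and $\nu(\lambda;M_\alpha)$ jumps by $\sgn\mu'(\alpha)$. Since $(g,u_\alpha)=-1$, formula \eqref{eq:der} gives
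\[
2\alpha\mu'(\alpha)\|g\|^2=(e_\alpha,g)=-\big(H(H^2-\lambda^2)^{-1}e_\alpha,e_\alpha\big).
\]
The sum of all jumps equals $\nu(\lambda;-H)-\nu(\lambda;H)=-2\nu(\lambda)$.
\end{proof}

If $H$ has finite rank, then the rank of $M_\alpha$ drops exactly when $\alpha$ is a real exponent of $h$. So the zeros in \eqref{eq:sign} play the part of the real exponents of \cite{Y}.

\medskip

{\bf 2.2.}
For a Borel set $X\subset\R_+$, let $Z(\lambda;X)$ be the number of zeros of $F(\cdot,\lambda)$ in $X$. Let $E$ be the spectral projection of $|H|$ for the interval $(1/2,\infty)$, and set
\[
m(\alpha)=\|Ee_\alpha\|^2,\qquad w(\alpha)=\big((I+H^2)^{-1}e_\alpha,e_\alpha\big).
\]
We count the zeros in two different ways, according to the size of $m$.

\begin{lemma}\label{small}
If $m\le1/4$ on $X$, then
\[
\int_1^2Z(\lambda;X)\,d\lambda\le21\int_Xm(\alpha)\frac{d\alpha}\alpha .
\]
\end{lemma}

\begin{proof}
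The left-hand side is the total variation over $X$ of those parts of the branches where $1<|\mu_n|<2$. In view of \eqref{eq:der}, it suffices to check that, for each $\alpha\in X$,
\begin{equation}\label{eq:42}
\sum_{1<|\mu_n|<2}|(g_n,u)|\,|(g_n,e)|\le42\,m .
\end{equation}
We omit the index $\alpha$. Let $E_0,E_1,E_2$ be the spectral projections of $|H|$ for $[0,1/2]$, $(1/2,3]$, $(3,\infty)$. The equation $(H^2-\mu_n^2)g_n=(g_n,u)u$ yields
\[
E_jg_n=(g_n,u)(H^2-\mu_n^2)^{-1}E_ju,\qquad j=0,2 .
\]
Therefore $(g_n,E_1u)=(1-\kappa_0-\kappa_2)(g_n,u)$, where $\kappa_j=((H^2-\mu_n^2)^{-1}E_ju,u)$. Here $\kappa_0\le0$ and $\kappa_2\le9m/5<1/2$, so that $|(g_n,u)|\le2|(g_n,E_1u)|$. As $\|E_1u\|^2\le9m$, the Bessel inequality gives $\sum|(g_n,u)|^2\le36m$.

Next, $\|(H^2-\mu_n^2)^{-1}E_0u\|\le2/3$, whence $|(g_n,e)|\le|(g_n,Ee)|+|(g_n,u)|$. Since $\sum|(g_n,Ee)|^2\le m$, the sum \eqref{eq:42} does not exceed $6m+36m$.
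\end{proof}

\begin{lemma}\label{large}
If $\alpha>0$ and $X\subset[\alpha e^{-1/2},\alpha e^{1/2}]$, then
\[
\int_1^2Z(\lambda;X)\,d\lambda\le C\big(1+\ln(1/w(\alpha))\big).
\]
\end{lemma}

\begin{proof}
Jensen's formula for the function $\tau\mapsto F(\alpha e^\tau,\lambda)$ in the disc $|\tau|\le1$ shows that
\begin{equation}\label{eq:Jen}
Z(\lambda;X)\ln2\le\max\big(0,-\ln|F(\alpha,\lambda)|\big)+\frac1{2\pi}\int_{|\tau|=1}\ln_+|F(\alpha e^\tau,\lambda)|\,|d\tau| .
\end{equation}

Let $R$ be analytic in the upper half-plane with $\Im R\ge0$. The harmonic function $\Re(-iR)^{1/2}$ majorizes $|R/2|^{1/2}$, which gives Kolmogorov's inequality
\[
\int_\R|R(y)|^{1/2}(1+y^2)^{-1}dy\le C|R(i)|^{1/2}.
\]
By concavity of the logarithm, it follows that
\begin{equation}\label{eq:Kol}
\int_1^2\ln(1+|R(\lambda^2)|)\,d\lambda\le C+\ln(1+|R(i)|).
\end{equation}

By the spectral theorem, $F(\beta,\lambda)=-\lambda^2R_\beta(\lambda^2)$, where $R_\beta(\zeta)=\int_0^\infty(x-\zeta)^{-1}d\sigma_\beta(x)$. For $\beta=\alpha e^\tau$, $|\tau|=1$, the complex measure $\sigma_\beta$ has variation at most $\|e_\beta\|^2<2$. We split it into four positive measures and apply \eqref{eq:Kol} to each. This shows that the integral over $\lambda\in(1,2)$ of the last term in \eqref{eq:Jen} is bounded by an absolute constant.

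The measure $\sigma_\alpha$ is positive, and
\[
\sqrt2\,|R_\alpha(i)|\ge\int_0^\infty\frac{1+x}{1+x^2}\,d\sigma_\alpha(x)\ge w(\alpha).
\]
So \eqref{eq:Kol} with $R=-1/R_\alpha$ estimates the remaining term.
\end{proof}

\begin{proposition}\label{mw}
Every compact self-adjoint Hankel operator satisfies
\[
\int_1^2|\nu(\lambda)|\,d\lambda\le C\int_0^\infty\Big(m(\alpha)+\ln_+\frac1{2w(\alpha)}\Big)\frac{d\alpha}\alpha .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:sign}, $2|\nu(\lambda)|\le\sum_jZ(\lambda;X_j)$, where $X_j=[e^{j/2},e^{(j+1)/2})$, $j\in\mathbb Z$. If $m\le1/4$ on $X_j$, we use Lemma~\ref{small}. Otherwise $m\ge1/16$ everywhere on $X_j$, because $\|\alpha\partial_\alpha e_\alpha\|=1/2$. Then
\[
1+\ln(1/w)\le C\big(m+\ln_+(1/(2w))\big)\quad\text{on }X_j,
\]
and it remains to average the estimate of Lemma~\ref{large} over $\alpha\in X_j$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

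{\bf 3.1.}
Let us estimate $m$ and $w$ in terms of a symbol.

\begin{lemma}\label{sym}
For all $\alpha>0$ and all integers $k\ge1$,
\[
m(\alpha)+\ln_+\frac1{2w(\alpha)}\le C_kJ,\qquad J=\int_\R\ln\big(1+|\vp(i\xi)|^{2k}\big)\,d\omega_\alpha(\xi).
\]
\end{lemma}

\begin{proof}
We write $e=e_\alpha$ and denote the norm in $L^r(\omega_\alpha)$ by $|\cdot|_r$. Note that $\|fe\|=|f|_2$. Let $\theta$ be the outer function with $|\theta|=\min(1,|\vp|^{-1})$ on the imaginary axis and $\theta(\alpha)>0$. Then
\[
-\ln\theta(\alpha)=\int\ln_+|\vp|\,d\omega_\alpha\le J,\qquad |1-\theta|_2^2\le2-2\theta(\alpha)\le2J .
\]
Since $|\theta|\le1$, it follows that $|1-\theta|_r\le2J^{1/r}$ for $r\ge2$. The operator $H_1u=H(\theta u)$ has the form $P(\vp\tilde\theta\tilde u)$, where $|\vp\tilde\theta|=\min(|\vp|,1)=:\rho$. Thus $\|H_1\|\le1$, and $|\rho|_{2k}^{2k}\le2J$.

By the Schwarz inequality,
\[
w(\alpha)\ge\frac{|(\theta e,e)|^2}{\|\theta e\|^2+\|H(\theta e)\|^2}\ge\frac{\theta(\alpha)^2}2 ,
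\]
so that $\ln_+(1/(2w))\le2J$.

For every $u$, the definition of $E$ gives
\[
\|Eu\|\le\|(1-\theta)u\|+\|E(\theta u)\|\le\|(1-\theta)u\|+2\|EH_1u\|.
\]
Let $H_1^je=f_je$. Iterating this inequality, we get
\begin{equation}\label{eq:it}
\|Ee\|\le\sum_{j=0}^{k-1}2^j|(1-\theta)f_j|_2+2^k|f_k|_2 .
\end{equation}
Here $f_0=1$ and $f_j=e^{-1}P(e\chi\tilde f_{j-1})$, where $\chi=\vp\tilde\theta\tilde e/e$ has modulus $\rho$. The substitution $\mu=b_\alpha(z)$ turns $e^{-1}Pe$ into the Riesz projection on the unit circle. Hence the M.~Riesz theorem and the H\"older inequality give, by induction,
\[
|f_j|_{2k/j}\le C_k|\rho|_{2k}^j\le C_kJ^{j/(2k)},\qquad 1\le j\le k.
\]
We also have $|1-\theta|_{2k/(k-j)}\le2J^{(k-j)/(2k)}$ for $0\le j<k$. So every term in \eqref{eq:it} is at most $C_kJ^{1/2}$.
\end{proof}

{\bf 3.2.}
Take $2k\ge q$; then $\ln(1+x^{2k})\le(2k/q)\ln(1+x^q)$ for $x\ge0$. Proposition~\ref{mw}, Lemma~\ref{sym} and identity \eqref{eq:Poi} prove \eqref{eq:loc} for $\eps=1$. The general case follows if we replace $H$ by $H/\eps$.

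Now let $q>p$. We multiply \eqref{eq:loc} by $\eps^{p-1}$ and integrate over $\eps>0$. This gives $\int_0^\infty|\nu(\lambda)|\lambda^{p-1}d\lambda\le C_p\|\vp\|_p^p$. Since both sequences $\lambda_n^\pm$ are monotone, $|\nu(\lambda)|$ is the number of those $n$ for which $\lambda$ lies between $\lambda_n^+$ and $\lambda_n^-$. Therefore
\begin{equation}\label{eq:layer}
p\int_0^\infty|\nu(\lambda)|\lambda^{p-1}d\lambda=\sum_n\big|(\lambda_n^+)^p-(\lambda_n^-)^p\big| ,
\end{equation}
and Theorem~\ref{A} is proved.

The two estimates of the mean in Corollary~\ref{cor} follow from \eqref{eq:loc} with $q=1$ and with $q>p$, respectively. In the second case, for any fixed $\delta\in(0,1)$, each interval $(\eps,(1+\delta)\eps)$ contains a point where $\nu=o(\eps^{-p})$. Hence
\[
n_\pm((1+\delta)\eps)\le n_\mp(\eps)+o(\eps^{-p}).
\]
It remains to let $\eps\to0$ and then $\delta\to0$.

\section{Proof of Theorem~\ref{B}}

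Condition (i) is necessary by \cite{MPT}, and condition (ii) by Theorem~\ref{A}. We prove that they are sufficient.

\medskip

{\bf 4.1.}
Let $\ell_1,\dots,\ell_n$ be non-zero real numbers with distinct moduli. For $\zeta=(\zeta_1,\dots,\zeta_n)$ in the torus $(i\R\cup\{\infty\})^n$, consider the linear system
\begin{equation}\label{eq:sys}
x_j=\ell_j\zeta_j\Big(1-\sum_{l=1}^n\frac{x_l}{\ell_j+\ell_l}\Big),\qquad j=1,\dots,n.
\end{equation}
Near $\zeta_j=\infty$, the $j$th equation is to be divided by $\zeta_j$.

\begin{lemma}\label{torus}
System \eqref{eq:sys} has a unique solution for all $\zeta$. Hence $\Psi(\zeta)=\sum_jx_j$ is a smooth function on the torus.
\end{lemma}

\begin{proof}
We may omit the indices for which $\zeta_j=0$. Then the homogeneous system reads $(T+N)x=0$, where $T=\diag(\zeta_j^{-1})=-T^*$ and $N_{jl}=\ell_j/(\ell_j+\ell_l)$. All entries of $N+N^*$ equal $1$, and $NL=LN^*$ for $L=\diag(\ell_j)$.

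Taking the real part of $((T+N)x,x)$, we see that $\sum x_j=0$. Hence $N^*x=-Nx=Tx$, and so $(-T+N)Lx=0$. The same argument, with $-T$ in place of $T$, gives $(T+N)L^2x=0$. By induction, $\sum_j\ell_j^{2k}x_j=0$ for all $k\ge0$, whence $x=0$.
\end{proof}

Let $\rho_j$ be an even positive measure on $\R$ consisting of $d_j$ atoms, and let
\[
\zeta_j(z)=\int\frac{d\rho_j(t)}{z-it}.
\]
This function maps the circle $i\R\cup\{\infty\}$ smoothly into itself, and $\zeta_j(\infty)=0$. Moreover, $\zeta_j(0)=\infty$ if $d_j$ is odd, and $\zeta_j(0)=0$ if $d_j$ is even. We call the family $(\ell_j,\rho_j)$ a \emph{datum} and $k(z)=\Psi(\zeta(z))$ its \emph{function}. The next lemma is a form of Ober's construction \cite{Ob}.

\begin{lemma}\label{real}
The function $k$ is a rational symbol of a Hankel operator whose non-zero eigenvalues are $\ell_j$, of multiplicity $\lceil d_j/2\rceil$, and $-\ell_j$, of multiplicity $\lfloor d_j/2\rfloor$.
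\end{lemma}

\begin{proof}
We work in the space $\bigoplus_jL^2(\rho_j)$. Let $v_j$ be the function $1$ in the $j$th summand and $v=\sum v_j$. Let $Y$ be multiplication by $it$, and let $\Lambda$ act in $L^2(\rho_j)$ as $f(t)\mapsto\ell_jf(-t)$. The operator $\Lambda$ has the required eigenvalues. Set
\[
A=Y-\sum_{j,l}\frac{\ell_j}{\ell_j+\ell_l}(\cdot,v_l)v_j .
\]
Then $A+A^*=-(\cdot,v)v$ and $A\Lambda=\Lambda A^*$.

Suppose that $Af=zf$ with $z\in i\R$. Then $x_j=(f,v_j)$ solve the homogeneous system \eqref{eq:sys} with $\zeta=\zeta(z)$. (If $-iz$ is an atom of $\rho_j$, the $j$th equation is obtained by evaluating $Af=zf$ at this atom.) Thus $x=0$ and $Yf=zf$. Each component of $f$ is now supported at one point and has zero mean, so that $f=0$.

It follows that $e^{tA}$ decays exponentially. Hence $(Wf)(t)=(e^{tA}f,v)$ defines an isometry into $L^2(\R_+)$. The operator $W\Lambda W^*$ has the kernel
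\[
(e^{tA}\Lambda e^{sA^*}v,v)=(e^{(t+s)A}\Lambda v,v).
\]
So it is a Hankel operator with the symbol $(f,v)$, where $f=(z-A)^{-1}\Lambda v$. Finally, $x_j=(f,v_j)$ solve \eqref{eq:sys}, whence $(f,v)=k(z)$.
\end{proof}

Two data can be put together at distant scales.

\begin{lemma}\label{glue}
Let $k'$ and $k''$ be the functions of two data such that all the numbers $|\ell_j|$ in them are distinct. For every $R\in(0,1)$, there is a datum with the same $\ell_j$ and $d_j$ as in their union whose function equals $k'(z)+k''(z/R)+r(z)$, where
\[
|r(i\xi)|\le C\min(1,|\xi|)\min(1,R/|\xi|)
\]
and $C$ does not depend on $R$. In particular, $\sup|r|\to0$ and $\|r\|_p\to0$ as $R\to0$.
\end{lemma}

\begin{proof}
If $\zeta_l=0$, the index $l$ drops out of \eqref{eq:sys}. If $\zeta_l=\infty$, we eliminate $x_l$ by means of the $l$th equation. Put $\kappa_j=(\ell_j-\ell_l)/(\ell_j+\ell_l)$. A direct computation shows that the numbers $\kappa_jx_j$, $j\ne l$, solve the system of the remaining indices with $\zeta_j$ replaced by $\kappa_j^2\zeta_j$, and that $\sum_jx_j=2\ell_l+\sum_{j\ne l}\kappa_jx_j$.

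Let $\Psi$ correspond to the union of the data $\zeta'(z)$, $\zeta''(z)$. Since every $\zeta_l'(0)$ is $0$ or $\infty$, there are constants $\gamma_j>0$ such that the functions $\eta_j(z)=\gamma_j\zeta_j''(z/R)$ satisfy
\[
\Psi(\zeta'(0),\eta(z))-\Psi(\zeta'(0),0)=k''(z/R).
\]
Also, $\Psi(\zeta'(z),0)=k'(z)$. For the datum defined by $(\zeta',\eta)$, the remainder is thus the mixed difference
\[
r=\Psi(\zeta',\eta)-\Psi(\zeta',0)-\Psi(\zeta'(0),\eta)+\Psi(\zeta'(0),0).
\]
By Lemma~\ref{torus}, it is bounded by a constant times the product of the distances on the torus from $\zeta'(i\xi)$ to $\zeta'(0)$ and from $\eta(i\xi)$ to $0$.
\end{proof}

{\bf 4.2.}
Let us construct the elementary blocks.

\begin{lemma}\label{block}
Let $\delta>0$. Suppose that one of the following sets of numbers is given:

{\rm(a)} $\ell_1=s>0$ and an even $d_1$; in this case we put $s'=s$;

{\rm(b)} $\ell_1=s$, $\ell_2=-s'$, where $s>s'\ge0$, and odd $d_1,d_2$; the second index is omitted if $s'=0$.

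\noindent Then there is a datum with these $\ell_j,d_j$ whose Hankel operator has a rational symbol $\vp$ satisfying
\[
\vp(0)=\vp(\infty)=0,\qquad\sup|\vp|\le C_ps,\qquad\|\vp\|_p^p\le C_p(s^p-s'^p)+\delta .
\]
\end{lemma}

\begin{proof}
For one index, $\Psi=2s\zeta_1/(2+\zeta_1)$, so that $|\Psi|\le2s$ and $|\Psi|\le s|\zeta_1|$. In case (a), we take any $\rho_1$ and multiply it by a small number $\tau$. As $\zeta_1(0)=\zeta_1(\infty)=0$, dominated convergence shows that $\|k\|_p\to0$ as $\tau\to0$.

In case (b), set $y=(s-s')/(s+s')\in(0,1]$. For two indices, we write $\zeta_j=2/(it_j)$ and solve \eqref{eq:sys}:
\[
\Psi=2\,\frac{(s+s')y^{-1}+i(st_2-s't_1)}{y^{-2}-t_1t_2+i(t_1+t_2)} .
\]
The squared modulus of the denominator equals
\[
(y^{-2}-1-t_1t_2)^2+2y^{-2}-1+t_1^2+t_2^2\ge y^{-2}+t_1^2+t_2^2 .
\]
Hence $|\Psi|\le2(s+s')$. The choice $\zeta_j(z)=2y/z$ gives, also when $s'=0$, the function
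\[
k_0(z)=2(s-s')\frac{1+yz}{Q(z)},\qquad Q(z)=z^2+2yz+1 .
\]

Fix an integer $n_0>1/p$ and put $\vp_0=k_0(1-Q/\tilde Q)^{n_0}$. The difference $\vp_0-k_0$ has poles only in the right half-plane. So $\vp_0$ is a symbol of the same operator. For $\xi>0$,
\[
|1-Q/\tilde Q|(i\xi)=2y\big(\sinh^2(\ln\xi)+y^2\big)^{-1/2}.
\]
Therefore $\vp_0(0)=\vp_0(\infty)=0$, $|\vp_0|\le C_ps$ and $\|\vp_0\|_p^p\le C_ps^py\le C_p(s^p-s'^p)$.

To obtain the given $d_j$, we replace $2y/z$ by $2y/z+\tau\zeta_j^0(z)$, where $\zeta^0_j$ comes from an even measure with $d_j-1$ atoms. By Lemma~\ref{torus}, the new function $k_\tau$ satisfies $|k_\tau-k_0|\le C\min(1,\tau\sum|\zeta_j^0|)$. Hence $k_\tau-k_0$ vanishes at $0$ and $\infty$, and $\|k_\tau-k_0\|_p\to0$ as $\tau\to0$. It remains to take $\vp=\vp_0+k_\tau-k_0$ with a small $\tau$.
\end{proof}

{\bf 4.3.}
For $s>0$, let $d^\pm(s)$ be the number of occurrences of $s$ in $\{\lambda_n^\pm\}$, and let $d(s)=d^+(s)+d^-(s)$. By (i), $|d^+-d^-|\le1$. Let $s_1^\pm>s_2^\pm>\cdots$ be the values for which $d^+-d^-=\pm1$, completed by zeros if necessary. Deleting common terms of the two sequences does not change $\nu(\lambda)$. So, by \eqref{eq:layer},
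\[
\sum_n|(s_n^+)^p-(s_n^-)^p|=\Sigma_p .
\]

We form a block of type (a) from every $s$ with $d^+(s)=d^-(s)>0$. We form a block of type (b), up to a common sign, from every non-zero pair $s_n^+,-s_n^-$. The numbers $d_j$ are the corresponding values of $d(s)$. Let us enumerate all the blocks, and let $\vp_j$ be the symbol given by Lemma~\ref{block} for the $j$th block, with $\delta2^{-j-1}$ in place of $\delta$. Then $\sum\|\vp_j\|_p^p\le C_p\Sigma_p+\delta/2$. If there are infinitely many blocks, then $\sup|\vp_j|\to0$.

Applying Lemma~\ref{glue} repeatedly, we obtain symbols
\[
\vp^{(n)}(z)=\sum_{j=1}^n\big(\vp_j(z/R_j)+r_j(z)\big).
\]
By Lemma~\ref{real}, the non-zero eigenvalues of their Hankel operators $H^{(n)}$ are exactly those prescribed in the first $n$ blocks. At each step we choose $R_n$ so small that
\[
\sup|r_n|\le2^{-n},\qquad\|\vp^{(n)}\|_p^p\le\|\vp^{(n-1)}\|_p^p+\|\vp_n\|_p^p+\delta2^{-n-1},
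\]
and that the set where $|\vp_n(z/R_n)|>2^{-n}$ is disjoint from the analogous earlier sets. This is possible because every $\vp_j$ vanishes at $0$ and $\infty$.

Then $\vp^{(n)}$ converge uniformly to a continuous symbol $\vp$, and $\|\vp\|_p^p\le C_p\Sigma_p+\delta$ by Fatou's lemma. The operators $H^{(n)}$ converge in norm. So their limit is compact and has the eigenvalue sequences $\lambda_n^\pm$. This proves Theorem~\ref{B}.

\section{Proofs of Theorems~\ref{C} and \ref{D}}

If $H$ is compact and $\|\vp\|_1<\infty$, then, by Theorem~\ref{A}, the quantity
\[
\Theta(H)=\sum_n(\arctan\lambda_n^+-\arctan\lambda_n^-)=\int_0^\infty\frac{\nu(\lambda)\,d\lambda}{1+\lambda^2}
\]
is given by an absolutely convergent series. Both theorems will follow from the next assertion.

\begin{theorem}\label{rel}
Let $H_1,H_2$ be compact self-adjoint Hankel operators with symbols satisfying $\|\vp_j\|_1<\infty$. Then
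\begin{equation}\label{eq:rel}
|\Theta(H_1)-\Theta(H_2)|\le\frac1\pi\int_0^\infty\arsinh\frac{|\vp_1(i\xi)-\vp_2(i\xi)|}2\,\frac{d\xi}\xi .
\end{equation}
\end{theorem}

{\bf 5.1.}
Let $\mathcal R$ be the class of rational symbols vanishing at $0$ and $\infty$. We call a rational function \emph{stable} if it has real coefficients and no poles in the half-plane $\Re z\ge0$ or at $\infty$.

\begin{lemma}\label{G}
For $\vp\in\mathcal R$, there is a stable matrix function
\[
G=U\begin{pmatrix}1&\tilde\vp\\0&1\end{pmatrix}
\]
such that $\det G=1$, $U$ is unitary on the imaginary axis, $G(\infty)=I$, and $G(0)$ is the rotation by the angle $2\Theta(H)$. If $\vp$ is replaced by $\tau\vp$, then $G(x)$ is jointly continuous in $\tau\in[0,1]$ and $x\in[0,\infty]$.
\end{lemma}

\begin{proof}
Let $k=P\vp$ be the Laplace transform of $h$. Let $\mathcal X$ be the finite-dimensional space spanned by the functions $t^je^{-\alpha_mt}$, $0\le j\le\deg P_m$, associated with $h$. It contains $h$ and the range of $H$. Put
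\[
f_2=(I+H^2)^{-1}k\in\mathcal X,\qquad f_1=1-Hf_2 .
\]
These functions are stable, and $f_2=P(\vp\tilde f_1)$, $f_1=1-P(\vp\tilde f_2)$. Hence $\tilde\vp f_1-\tilde f_2$ and $\tilde\vp f_2+\tilde f_1$ are stable too. This means that $G$ is stable for
\[
U=\begin{pmatrix}f_1&-\tilde f_2\\f_2&\tilde f_1\end{pmatrix}.
\]
Clearly, $G(\infty)=I$. The function $\det G=f_1\tilde f_1+f_2\tilde f_2$ is stable and even, so it equals $1$. Since $\tilde f_j=\bar f_j$ on the imaginary axis, $U$ is unitary there. The entries of $G$ have a stable denominator independent of $\tau$ and numerators continuous in $\tau$, which gives the last assertion.

The matrix $G(0)=U(0)$ is the rotation whose angle is the argument of
\[
f_1(0)+if_2(0)=1+i\int_0^\infty\big((I-iH)^{-1}h\big)(t)\,dt .
\]
We compute this number as in \cite{FS}. The operator $D=d/dt$ is invertible in $\mathcal X$. Integration by parts gives $DHD^{-1}u=-Hu+h\int_0^\infty u\,dt$. Thus $I+iH$ is similar in $\mathcal X$ to a rank one perturbation of $I-iH$, and
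\[
f_1(0)+if_2(0)=\frac{\det(I+iH)}{\det(I-iH)}=e^{2i\Theta(H)}.\qedhere
\]
\end{proof}

The next lemma bounds the number of real zeros of a stable function.

\begin{lemma}\label{zeros}
Let $R$ be stable, with $R(0)\ne0$ and $R(\infty)\ne0$. Then the number $Z$ of its positive zeros satisfies
\[
\frac{\pi^2}2Z\le\int_0^\infty\ln\Big|\frac{R(ix)}{R(x)}\Big|\frac{dx}x .
\]
\end{lemma}

\begin{proof}
Let $\alpha_j$ be these zeros. Since $R/\prod b_{\alpha_j}$ is stable, subharmonicity gives
\[
\ln|R(x)|\le\sum_j\ln|b_{\alpha_j}(x)|+\int_\R\ln|R(i\xi)|\,d\omega_x(\xi).
\]
In the variable $t=\ln x$, the last term is the convolution of $V(t)=\ln|R(ie^t)|$ with the even probability density $\pi^{-1}\sech t$. Up to an integrable function, $V$ is a step function. Hence the difference between $V$ and this convolution has zero integral. Finally, $\int_0^\infty\ln|b_\alpha(x)|\,dx/x=-\pi^2/2$.
\end{proof}

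{\bf 5.2.}
Let us prove \eqref{eq:rel} for $\vp_1,\vp_2\in\mathcal R$. The function $K=G_1G_2^{-1}$ is stable and $\det K=1$. By Lemma~\ref{G},
\begin{equation}\label{eq:K}
\|K(i\xi)\|=\left\|\begin{pmatrix}1&\tilde\vp_1-\tilde\vp_2\\0&1\end{pmatrix}\right\|=\exp\Big(\arsinh\frac{|\vp_1(i\xi)-\vp_2(i\xi)|}2\Big).
\end{equation}
For $x\in[0,\infty]$, the matrix $K(x)$ is real. Set
\[
\Delta=\tfrac12\Tr K,\qquad \Omega=\Delta+\tfrac i2(K_{21}-K_{12}).
\]
Then $|\Omega(x)|\ge1$, because $\det K=1$. Moreover, $\Omega(\infty)=1$ and $\Omega(0)=e^{i\vartheta}$, where $\vartheta=2\Theta(H_1)-2\Theta(H_2)$.

The increment of $\arg\Omega(x)$, as $x$ decreases from $\infty$ to $0$, equals $\vartheta$ modulo $2\pi$. If we replace $\vp_j$ by $\tau\vp_j$, both numbers are continuous in $\tau$ and vanish for $\tau=0$. So the increment is exactly $\vartheta$.

Let $n=\lfloor|\vartheta|/\pi\rfloor$. There are points $\infty=x_0>x_1>\dots>x_n\ge0$ at which $|\arg\Omega|=j\pi$, and hence $(-1)^j\Delta(x_j)\ge1$. Also, $\Delta(0)=\cos\vartheta$. For $y\in(-1,1)$, let $Z(y)$ be the number of positive zeros of $\Delta-y$. Then $Z(y)\ge n$, and $Z(y)\ge n+1$ if $y$ lies strictly between $(-1)^n$ and $\cos\vartheta$. Therefore
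\begin{equation}\label{eq:wind}
|\vartheta|\le\int_{-1}^1\frac{Z(y)\,dy}{\sqrt{1-y^2}} .
\end{equation}

We apply Lemma~\ref{zeros} to $R=\Delta-y$, $y\ne\cos\vartheta$, and use the classical formula
\[
\int_{-1}^1\frac{\ln|a-y|\,dy}{\sqrt{1-y^2}}=\pi\big(g(a)-\ln2\big).
\]
Here $e^{g(a)}\ge1$ is the larger modulus of the roots of $\mu^2-2a\mu+1$. Thus $e^{g(\Delta)}$ is the spectral radius of $K$, and \eqref{eq:wind} yields
\[
\frac{\pi^2}2|\vartheta|\le\pi\int_0^\infty\big(g(\Delta(ix))-g(\Delta(x))\big)\frac{dx}x\le\pi\int_0^\infty\ln\|K(ix)\|\,\frac{dx}x .
\]
To justify the change of the order of integration, note that $|\Delta(ix)-\Delta(x)|\le C\min(x,x^{-1})$ and that, by the H\"older inequality,
\[
\int_{-1}^1\Big|\ln\Big|\frac{a-y}{a'-y}\Big|\Big|\frac{dy}{\sqrt{1-y^2}}\le C|a-a'|^{1/4}.
\]
In view of \eqref{eq:K}, this proves \eqref{eq:rel} for symbols in $\mathcal R$.

\medskip

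{\bf 5.3.}
Let now $H$ be compact and $\|\vp\|_1<\infty$. We claim that there are $\vp^{(n)}\in\mathcal R$ with $\|\vp^{(n)}-\vp\|_1\to0$ and $\|H^{(n)}-H\|\to0$.

First we average the dilations $\vp(\rho z)$ against a continuous, compactly supported approximate identity on the group $\R_+$. The corresponding operators are averages of conjugates of $H$ by unitary dilations, so they converge to $H$ in norm. The averaged symbols are continuous and vanish at $0$ and $\infty$. They can be approximated, both uniformly and in the norm $\|\cdot\|_1$, by continuous symbols vanishing near $0$ and $\infty$. Such a symbol equals $z(1-z^2)^{-1}\psi(z)$ with $\psi$ continuous on $i\R\cup\{\infty\}$. It remains to approximate $\psi$ uniformly by real rational functions.

Next, $\Theta(H^{(n)})\to\Theta(H)$. Indeed, $\nu(\lambda;H^{(n)})\to\nu(\lambda;H)$ almost everywhere, and boundedly for $\lambda>\delta>0$. By \eqref{eq:loc},
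\[
\int_0^\delta|\nu(\lambda;H^{(n)})|\,d\lambda\le C\int_0^\infty f_\delta(|\vp^{(n)}(i\xi)|)\frac{d\xi}\xi,\qquad f_\delta(x)=\int_0^\delta\ln\Big(1+\frac{x^2}{\eps^2}\Big)d\eps .
\]
Here $0\le f_\delta'\le\pi$, and $f_\delta$ decreases to zero with $\delta$. So the right-hand side tends to zero as $n\to\infty$ and then $\delta\to0$.

The right-hand side of \eqref{eq:rel} is continuous in the norm $\|\cdot\|_1$. This completes the proof of Theorem~\ref{rel}.

\medskip

{\bf 5.4.}
Taking $H_1=-H_2=H$ in \eqref{eq:rel}, we get \eqref{eq:atan}. Let us apply \eqref{eq:atan} to $H/\eps$. The limit $\eps\to\infty$ gives \eqref{eq:LT} for $p=1$. For $p<1$, we integrate against $\eps^{p-1}d\eps$, which is legitimate by \eqref{eq:p}. It remains to use the formulas
\begin{align*}
\int_0^\infty\arctan(x/\eps)\,\eps^{p-1}d\eps&=\frac{\pi x^p}{2p\cos(\pi p/2)},\\
\int_0^\infty\arsinh(x/\eps)\,\eps^{p-1}d\eps&=\frac{\Gamma(p/2)\Gamma((1-p)/2)}{2p\sqrt\pi}\,x^p
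\end{align*}
and the reflection formula for the gamma function.

Let us check that the constants are sharp. The rank one operator $(\cdot,e_\alpha)e_\alpha$ has the symbol $-4\alpha z/(\alpha^2-z^2)$, which equals $-2i\sech\ln(\xi/\alpha)$ at $z=i\xi$, $\xi>0$. Consider the positive operator
\[
H_L=\frac1{2\pi}\int_1^{e^L}(\cdot,e_\alpha)e_\alpha\,\frac{d\alpha}\alpha .
\]
It has a symbol with $|\vp_L(i\xi)|=\pi^{-1}\int_0^L\sech(\ln\xi-x)\,dx$. This function is at most $1$ and decays exponentially in $\ln\xi$ outside $(0,L)$. Hence
\[
\|\vp_L\|_p^p\le L+O(1),\qquad\int_0^\infty\arsinh|\vp_L(i\xi)|\,\frac{d\xi}\xi\le L\arsinh1+O(1).
\]

Since $(e_\alpha,e_\beta)=\sech(\frac12\ln(\alpha/\beta))$, the non-zero eigenvalues of $H_L$ are those of the convolution with $(2\pi)^{-1}\sech(x/2)$ in $L^2(0,L)$. The Fourier multiplier of this convolution is $\sech(\pi k)$. By the Kac--Murdock--Szeg\H o theorem \cite{KMS}, for every continuous $f\ge0$ with $f(0)=0$,
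\[
\liminf_{L\to\infty}\frac1L\sum_nf(\lambda_n^+(H_L))\ge\frac1{2\pi}\int_\R f(\sech\pi k)\,dk .
\]
The right-hand side equals $c_p$ for $f(x)=x^p$ and $(2\pi)^{-1}\arsinh1$ for $f=\arctan$. So both constants are optimal.

Finally, for $H=(\cdot,e_1)e_1$ with the above symbol, the left-hand side of \eqref{eq:LT} is $1$. The right-hand side is $2^{p+1}\pi^2c_p^2$. This function of $p$ is strictly logarithmically convex and equals $1$ at $p=1$ and $p=3$. Hence it is less than $1$ for $1<p<3$. Theorem~\ref{C} is proved.

\medskip

{\bf 5.5.}
To prove Theorem~\ref{D}, we choose uniformly bounded symbols in $\mathcal R$ which converge almost everywhere to a symbol of $H_0$. The corresponding finite rank operators $H_0^{(n)}$ converge strongly to $H_0$. For $H_0^{(n)}$, the required inequality is \eqref{eq:rel}. Since $V$ is trace class, we may pass to the limit in the formula
\[
\Tr\big(\arctan(H_0^{(n)}+V)-\arctan H_0^{(n)}\big)=\int_0^1\Tr\Big(V\big(I+(H_0^{(n)}+\tau V)^2\big)^{-1}\Big)d\tau .
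\]

\section{Proof of Theorem~\ref{E}}

Here $H$ need not be compact. If $\vp$ has limits at $0$ and $\infty$, we make them zero by subtracting $c_1+c_2(1-z)^{-1}$. We have $\|He_\alpha\|^2\le\int|\vp|^2d\omega_\alpha$. Using \eqref{eq:Poi} in the case $\|\vp\|_p<\infty$, we see that under either assumption
\begin{equation}\label{eq:inf}
\liminf_{\alpha\to0}\|He_\alpha\|=\liminf_{\alpha\to\infty}\|He_\alpha\|=0 .
\end{equation}
Only this property will be used.

It follows from \eqref{eq:S} that
\[
B_\alpha:=S_\alpha H-HS_\alpha^*=(\cdot,e_\alpha)S_\alpha He_\alpha-(\cdot,S_\alpha He_\alpha)e_\alpha .
\]
The trace norm of this operator is at most $2\|He_\alpha\|$. Set $T=S_1-S_1^*$ and $\Pi_\alpha=(2I+S_\alpha+S_\alpha^*)/4$. Then
\[
TH+HT=B_1,\qquad\Pi_\alpha H-H\Pi_\alpha=B_\alpha/4,
\]
and
\begin{align}
(\Pi_\alpha u,u)&=\frac1{2\pi}\int_\R\frac{\xi^2}{\alpha^2+\xi^2}|u(i\xi)|^2d\xi,\label{eq:Pi}\\
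\|Tu\|^2+|(u,e_1)|^2&=\frac1{2\pi}\int_\R\frac{16\xi^2}{(1+\xi^2)^2}|u(i\xi)|^2d\xi .\label{eq:T}
\end{align}

Pearson's theorem \cite[Theorem~XI.7]{RS} states that, if $A_1T-TA_2$ is trace class, then $e^{iA_1t}Te^{-iA_2t}$ has a strong limit as $t\to+\infty$ on the absolutely continuous subspace of $A_2$. We apply it with $A_1=-H$ and $A_2=H$. The limit $W$ acts in the absolutely continuous subspace of $H$, and $WH=-HW$.

Let us show that $W$ is injective. Its kernel reduces $H$. So, if it is non-trivial, it contains a vector $u\ne0$ whose spectral measure has a bounded density. Put $u_t=e^{-iHt}u$. By the Plancherel theorem, $\int|(u_t,v)|^2dt\le C(u)\|v\|^2$ for all $v$. Integrating the derivative of $(\Pi_\alpha u_t,u_t)$, we therefore obtain
\[
|(\Pi_\alpha u_t,u_t)-(\Pi_\alpha u,u)|\le C(u)\|He_\alpha\|\qquad\text{for all }t.
\]
On the other hand, $Tu_t\to0$ and $(u_t,e_1)\to0$ as $t\to+\infty$. Comparing \eqref{eq:Pi} with \eqref{eq:T}, we see that $((\Pi_\alpha-\Pi_\beta)u_t,u_t)\to0$ for all fixed $\alpha,\beta>0$. Hence
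\[
((\Pi_\alpha-\Pi_\beta)u,u)\le C(u)\big(\|He_\alpha\|+\|He_\beta\|\big).
\]
Let $\alpha\to0$ and $\beta\to\infty$ along sequences given by \eqref{eq:inf}. The left-hand side tends to $\|u\|^2$, so that $u=0$, a contradiction.

The polar decomposition of $W$ now shows that the absolutely continuous part of $H$ is unitarily equivalent to a part of that of $-H$. Thus its multiplicity at $\lambda$ does not exceed its multiplicity at $-\lambda$, for almost all $\lambda\in\R$. So the two multiplicities coincide, and Theorem~\ref{E} follows.

\section{Hankel operators in the space $\ell^2(\mathbb Z_+)$}

Let $\psi$ be a bounded function on the unit circle with real Fourier coefficients $\varkappa_n$, and let $\mathbf H=\{\varkappa_{j+k}\}_{j,k\ge0}$. This is the matrix, in the orthonormal basis $\{b_1^je_1\}$, of the operator $H$ with the symbol $\vp=-b_1\cdot(\psi\circ b_1)$. The substitution $b_1(i\xi)=e^{i\vartheta}$ takes the points $0,\infty$ to $-1,1$, and
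\[
\int_0^\infty f(|\vp(i\xi)|)\frac{d\xi}\xi=\int_0^\pi f(|\psi(e^{i\vartheta})|)\frac{d\vartheta}{\sin\vartheta}.
\]
With this replacement, all the results of Section~1 hold for Hankel matrices. We state one of their consequences.

\begin{theorem}
Suppose that $\mathbf H$ is compact and that $\psi$ is H\"older continuous at the points $1$ and $-1$. Then estimate \eqref{eq:log} holds, and the series
\[
\eta(s)=\sum_{n=1}^\infty\big((\lambda_n^+)^s-(\lambda_n^-)^s\big)
\]
converges absolutely and is analytic in the half-plane $\Re s>0$.
\end{theorem}

\begin{proof}
We may subtract $c_1\mu^{-1}+c_2\mu^{-2}$ from $\psi(\mu)$, and so we may assume that $\psi(\pm1)=0$. Then $\|\vp\|_p<\infty$ for all $p>0$. It remains to use Corollary~\ref{cor}, estimate \eqref{eq:p} and the inequality $|x^s-y^s|\le|s|\,p^{-1}|x^p-y^p|$, where $p=\Re s$.
\end{proof}

Under these assumptions $\mathbf H$ need not belong to any Schatten class, so that the series $\sum(\lambda_n^\pm)^s$ may diverge for all $s>0$. The order $\ln^2\eps$ in \eqref{eq:log} cannot be lowered. Indeed, for $\varkappa_n=(n+1)^{-\gamma}$, $\gamma>1$, the symbol $\sum\varkappa_n\mu^n$ is H\"older continuous and $\mathbf H\ge0$. By H.~Widom's theorem \cite{Wi}, $\ln\lambda_n^+\sim-c\sqrt n$ with some $c>0$, whence $\nu(\eps)\sim c^{-2}\ln^2\eps$.

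\end{document}
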